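\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\dev}{\operatorname{dev}}

\title[Moduli of AdS spacetimes with collisions]{Moduli of AdS spacetimes with
colliding particles:\\ a short proof of the local parameterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbot, Bonsante and Schlenker showed that a good globally hyperbolic AdS
spacetime with colliding particles is locally parameterized by the left and
right hyperbolic metrics of its slices. We give a shorter proof. A single gauge
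transformation, obtained by averaging matrices, deforms the spacetime and all
those metrics at once. Uniqueness is obtained by following radial flows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{AdS spacetimes with particles}

By a theorem of Mess \cite{mess}, the maximal globally hyperbolic anti-de Sitter
(AdS) spacetimes with a closed Cauchy surface of genus at least $2$ are
parameterized by two hyperbolic metrics on this surface, called left and right.
Bonsante and Schlenker \cite{cone} extended this to spacetimes with particles,
that is, cone singularities along time-like lines, of angles less than $\pi$.

When the angles range up to $2\pi$, particles can collide and the singular set
becomes a graph. This case was studied by Barbot, Bonsante and Schlenker
\cite{I,II}. They organize the collision-free slices of a spacetime into a graph
$X$. If the spacetime is ``good'', each slice carries a left and a right
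hyperbolic cone metric. The families of such pairs which change by a ``double
surgery'' at each collision form a space $\cD(X)$ of geometric data.

\subsection{The local parameterization}

\begin{theorem}[{\cite[Theorem 6.1]{II}}]\label{tm:intro}
Let $M_0$ be a good maximal admissible AdS spacetime. On a small enough
neighborhood $\cU$ of $M_0$, among spacetimes with the same singular graph and
the same angles, the map $GD$ sending a spacetime to its geometric data is
injective and open.
\end{theorem}

The precise statement is Theorem \ref{tm:main}, where $\cD(X)$ is replaced by a
larger space defined in terms of holonomy.

The proof in \cite{II}, the only one we know of, has three main ingredients. The
first is a deformation theorem, proved by deforming separately the links of the
collisions and the complement of the singular set, gluing them, and arguing by
induction on the collisions. The second is a global rigidity statement for cone
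surfaces, based on geodesic triangulations. The third is a construction, by
length minimization, of isometric convex disks in the left and right metrics.

We use none of them. View AdS space as $PSL(2,\R)$. Let $\dev_0$ be a developing
map of $M_0$, and let $f_l,f_r$ be those of the left and right metrics of a
slice. A deformation of the holonomy is realized by
\begin{equation}\label{eq:gauge}
 \dev_\rho=A^l\dev_0\,(A^r)^{-1},\qquad f_l^\rho=A^lf_l,\qquad f_r^\rho=A^rf_r,
\end{equation}
where $A^l,A^r$ are matrix-valued functions built with a partition of unity. The
conditions to be met at particles and collisions are linear in $(A^l,A^r)$, so
averaging preserves them, and nothing has to be glued there.

\subsection{Earlier work}

The definitions, and the plan of passing through the holonomy by van Kampen's
theorem, come from \cite{II}. Patching with a partition of unity is a classical
way to prove the Ehresmann--Thurston principle, for which see \cite{ceg}.
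Versions of that principle with cone singularities appear in
\cite[Section 4.3]{danciger} and \cite{montcouquiol}. The description of the
left and right metrics through time-like geodesics goes back to \cite{mess,ks},
see also \cite{survey}. Corollary \ref{cr:surface} is essentially known
\cite{luo,mondello}; we include its short proof. Apart from elementary causality,
the only result on singular spacetimes that we quote is the existence and
uniqueness of maximal extensions without collisions, from \cite{I}.

\subsection{Three remarks on the setting}\label{ssc:setting}

References to \cite{II} follow its arXiv version.

(1) The left and right metrics are defined using auxiliary vector fields. Their
independence of those fields is deduced in \cite{II} from Lemma 4.24 there, by
which the holonomy determines a cone metric up to isotopy. That statement fails
as soon as two angles exceed $\pi$ \cite[Theorem 1.1(c)]{mondello}. We therefore
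fix the fields on $M_0$ and define $GD$ using nearby fields. (The abstract of the
journal version of \cite{II} also equips the spacetime with a vector field.)

(2) In \cite[Section 6]{II}, $\cU$ is taken from the outset to be a neighborhood
in which the slices of $M_0$ persist and remain good. We keep one part of this
convention: the surfaces separating the successive collisions stay space-like.
This is automatic for uniformly close metrics. We do not deduce it from closeness
away from the singular set, and we assume nothing else near that set. The
persistence of the other slices, and of goodness, is proved.

(3) The target of $GD$ is taken to be $\cD(X)$ in \cite{II} because of
Proposition 5.9 there. We neither use nor reprove that proposition, since our
proof of injectivity and openness does not depend on it. We do show that if the
data of $M_0$ lie in $\cD(X)$, then so do those of nearby spacetimes.

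\subsection{Contents}

Section \ref{sc:space} recalls the definitions. Section \ref{sc:holonomy} shows
that the holonomy locally parameterizes the spacetimes. Section
\ref{sc:surgeries} recovers the holonomy from the geometric data, and Section
\ref{sc:final} contains the main theorem.

\section{Spacetimes with collisions and their slices}\label{sc:space}

\subsection{The AdS space as a group}

Let $G=PSL(2,\R)$, with its bi-invariant Lorentz metric of curvature $-1$. The
group $L=G\times G$ acts on it by $(a^l,a^r)\cdot x=a^lx(a^r)^{-1}$, and AdS
spacetimes are modeled on $(L,G)$. The time-like geodesics are the sets
$$\ell(y,z)=\{x\in G~|~xz=y\},\qquad y,z\in\HH^2 .$$
The rotation of angle $\theta\in(0,2\pi)$ about $\ell(y,z)$ is the pair of
rotations of angle $\theta$ about $y$ and $z$. Its fixed set is exactly
$\ell(y,z)$. In cylindrical coordinates around this geodesic, the universal cover
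$\tilde G$ is $\R\times\HH^2$ with the metric
$$-\cosh^2r\,dt^2+dr^2+\sinh^2r\,d\varphi^2 .$$
Arbitrary pairs of rotations about $y$ and $z$ act by translations in $t$ and
$\varphi$. Taking $\varphi$ modulo $\theta$ gives the model
$AdS_\theta=\R\times\HH^2_\theta$ of a particle of angle $\theta$.

\subsection{Maximal admissible spacetimes}

Fix a closed oriented surface $S$, a non-empty graph $T$ in $M=S\times\R$, and an
angle $\theta_e\in(0,2\pi)$ for each edge $e$ of $T$. We write $Y^*=Y\setminus T$
for $Y\subset M$, and $\Gamma=\pi_1M^*$. We consider AdS metrics on $M^*$ for
which each edge $e$ is a particle of angle $\theta_e$ and each vertex is a
collision of positive mass.

Near a collision $p$ the spacetime is a cone over a sphere, the link of $p$. The
developing map has the form $x_p\exp(d)$, where $x_p\in G$ and $d$ is a map to
$\mathfrak{sl}(2,\R)\simeq\R^{2,1}$, homogeneous of degree $1$ along the geodesic
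rays from $p$. The time-like rays form two hyperbolic disks, whose cone points
are the particles. The other rays form a closed annulus. Positivity of the mass
means that a neighborhood of this annulus embeds in the link of a point on a
particle of some angle $\theta_p\in(0,2\pi)$. So both disks are complete and
contain cone points. A vertex with two edges is an ordinary point of a particle,
and we only count as collisions those with at least three. We call $\Gamma_p$ the
fundamental group of the regular part of the link.

The metric is {\bf admissible} if there are successive space-like Cauchy surfaces
$S_0,\dots,S_n$ such that the collisions are $p_1,\dots,p_n$, with $p_k$ strictly
between $S_{k-1}$ and $S_k$. By \cite[Proposition 6.24]{I}, a globally hyperbolic
AdS spacetime with particles and no collision has a maximal globally hyperbolic
extension without collision, unique up to isometry. The metric is {\bf maximal}
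(an $m$-spacetime in \cite{II}) if the past of $S_0$ and the future of $S_n$ are
the same as in those extensions.

Let $M_0=(M,g_0)$ be maximal and admissible, with developing map $\dev_0$ and
holonomy $\rho_0:\Gamma\to L$. Space-like surfaces in $M_0$ are chosen orthogonal
to the particles. Following Section \ref{ssc:setting}, let $\cM$ be the space of
maximal metrics which are admissible with the same surfaces $S_0,\dots,S_n$. It
has the topology of smooth convergence on compact subsets of $M^*$. The moduli
space is its quotient by isotopies preserving $T$.

We use freely three elementary facts of causality. A causal curve which stays in
a compact set has an endpoint. The flow of a time-like field tangent to $T$
identifies two Cauchy surfaces, away from the collisions between them. Every
compact set lies between two space-like Cauchy surfaces.

\subsection{The graph of slices}

A {\bf cut} is a closed achronal surface met once by each inextendible time-like
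curve. It may contain collisions. For instance
$F_k=\partial(I^-(p_k)\cup I^-(S_{k-1}))$ is a cut through $p_k$, lying between
$S_{k-1}$ and $S_k$. The upper and lower envelopes $F\vee F'$ and $F\wedge F'$ of
two cuts are cuts.

The vertices $v$ of the graph $X$ are the isotopy classes of space-like Cauchy
surfaces $S_v$ of $M_0$ avoiding the collisions. Such a class is determined by
the set of collisions in its past. There is an edge $v\to w$ when this set gains
one collision $p$. Up to isotopy, $S_v$ and $S_w$ are then obtained from a cut $F$
through $p$ by replacing a small disk around $p$ by disks $D_-$ and $D_+$, which
together form a sphere around $p$. These disks and the identifications
$$S_v^*\setminus D_-\simeq F^*\simeq S_w^*\setminus D_+$$
are the topological data of $M_0$. With a base point on $\partial D_\pm$, the group
$\Gamma_p$ is generated by $\pi_1D_-^*$ and $\pi_1D_+^*$.

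\begin{lemma}\label{lm:centers}
For any cut $F$, each factor of $\rho_0(\pi_1F^*)$ contains two rotations with
distinct centers. Hence, if two representations of $\pi_1F^*$ close to $\rho_0$
are conjugate, the conjugating element is unique and close to $1$.
\end{lemma}

\begin{proof}
Consider the left factor. A small loop around a point of $F\cap T$ is sent to a
non-trivial rotation, with center $o$. It is enough to show that $o$ is not fixed
by the whole group, so suppose that it is.

Let $J$ generate the rotations about $o$. The form
$\omega=\langle J,dx\,x^{-1}\rangle$ on $G$ is invariant under
$\operatorname{Stab}(o)\times G$, so it descends to a neighborhood of $F^*$. By the
Maurer--Cartan equation, $d\omega$ is a non-zero multiple of the contraction of
the volume form with the time-like field $Jx$. Thus $d\omega$ has a constant
strict sign on the achronal Lipschitz surface $F^*$. But near a point of
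$F\cap T$, even a collision, $F$ is an achronal graph in some $AdS_\theta$. The
integral of $\omega$ over the loop $r=\epsilon$ is therefore $O(\epsilon)$, which
contradicts Stokes' theorem.

The right factor is treated in the same way. The last assertion holds because an
element of $G$ is determined, continuously, by the images of two points.
\end{proof}

\subsection{The left and right metrics}

Let $V$ be a future unit time-like field along $S_v^*$. The geodesic tangent to
$V$ at $x$ develops to $\ell(f_l(x),f_r(x))$. This defines maps $f_l,f_r$ from the
universal cover of $S_v^*$ to $\HH^2$, equivariant under the two factors of the
holonomy, with
\begin{equation}\label{eq:incidence}
 \dev_0(x)\,f_r(x)=f_l(x).
\end{equation}
They are simply $V$ read in the two invariant trivializations of $TG$, which
correspond to the two flat connections of \cite{II}.

The field is {\bf transverse} if $f_l$ and $f_r$ are local diffeomorphisms, and if
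the following holds at each particle. When the particle is opened into a wedge,
$S_v$ and $V$ extend smoothly across the edge, $V$ is tangent to the edge, and
$f_l,f_r$ still have rank $2$ there. Pulling back the metric of $\HH^2$ gives the
{\bf left and right metrics} $\mu_l(v),\mu_r(v)$.

Their cone angles are the $\theta_e$. This is clear if $\theta_e=\pi$. Otherwise the
differentials of $f_l,f_r$ at the apex match the gluing rotations on a side of the
wedge, so they are direct similarities. In particular $f_l,f_r$ preserve
orientation. (If all angles are $\pi$, this holds because the oriented orbifold
bundles $f_\bullet^*T\HH^2\simeq V^\perp\simeq TS_v$ have non-zero Euler number.)

From now on $M_0$ is {\bf good}: each class $v$ contains a surface $S_v$ with a
transverse field. We fix those surfaces and fields. Let $\mathcal T_v$ be the space
of isotopy classes of hyperbolic cone metrics on $S_v$ with the given angles,
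again topologized by smooth convergence on compact subsets of $S_v^*$.

\section{The holonomy map}\label{sc:holonomy}

A representation $\rho:\Gamma\to L$ is {\bf admissible} if it sends the meridian of
each edge $e$ to a rotation of angle $\theta_e$, and if each $\rho(\Gamma_p)$ fixes a
point $x_p(\rho)\in G$. Holonomies of metrics in $\cM$ are admissible.

For $\rho$ near $\rho_0$, the point $x_p(\rho)$ is unique and continuous in $\rho$.
Indeed one disk in the link of $p$ contains two cone points joined by a geodesic
segment. Their meridians have distinct axes, and $x_p(\rho)$ is the intersection
of those axes.

\subsection{Deforming the spacetime and its slices}

\begin{prop}\label{pr:exist}
Each admissible $\rho$ close to $\rho_0$ is the holonomy of a metric $g_\rho\in\cM$,
with $g_\rho\to g_0$ as $\rho\to\rho_0$. The $S_v$ are space-like Cauchy surfaces for
$g_\rho$. They carry transverse fields whose left and right metrics
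$\mu(\rho)\in\prod_v\mathcal T_v^2$ depend continuously on $\rho$, and $\mu(\rho_0)$ is
the family of metrics of $M_0$.
\end{prop}

\begin{proof}
Let $W$ be the compact region between two space-like Cauchy surfaces, containing
all the $S_k$ and $S_v$ in its interior.

\smallskip\noindent{\it The gauge transformation.}
Cover $W^*$ by finitely many open sets $U_i$, each one either simply connected or
a punctured tube around a piece of an edge, and each with at most one collision in
its closure. An edge joining two collisions is covered by two tubes. Choose the
$U_i$ and a partition of unity $(\chi_i)$ so that:
\begin{itemize}
\item near a collision, the $U_i$ are unions of rays, and the $\chi_i$ are constant
along rays and locally constant near the singular rays;
\item near the rest of $T$, only tubes contribute and the $\chi_i$ depend only on
$t$; they are constant near each point of $S_v\cap T$.
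\end{itemize}
To one lift $\tilde U_i$ of $U_i$ attach an element $a_i\in L$, continuous in $\rho$
and equal to $1$ at $\rho_0$, such that
\begin{equation}\label{eq:linear}
 a_i\,\rho_0(m)=\rho(m)\,a_i,\qquad a_i^l\,x_p(\rho_0)=x_p(\rho)\,a_i^r .
\end{equation}
The first condition is required if $\tilde U_i$ is a tube with meridian $m$, and
the second if $\tilde U_i$ ends at a lift of a collision $p$. Such an element exists
because $L$ acts transitively on the pairs formed by a time-like geodesic and one
of its points.

To $\gamma\tilde U_i$ attach $\rho(\gamma)a_i\rho_0(\gamma)^{-1}$. This is well defined,
and \eqref{eq:linear} then holds for all lifts. On the universal cover put
$$A^l=\sum\chi_ia_i^l,\qquad A^r=\sum\chi_ia_i^r ,$$
where the sums run over all lifts. The terms are added as matrices of determinant
$1$, with signs chosen so that $\operatorname{tr}(a^{-1}b)>0$ for any two terms
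$a,b$ at a given point. The sum is then rescaled to lie in $G$. This makes sense
for $\rho$ near $\rho_0$: on a fundamental domain all terms are close to $1$, and the
rule is invariant under left and right multiplication. Therefore $A=(A^l,A^r)$
satisfies $A(\gamma x)=\rho(\gamma)A(x)\rho_0(\gamma)^{-1}$.

The map $\dev_\rho$ in \eqref{eq:gauge} is thus $\rho$-equivariant. It tends smoothly
to $\dev_0$ on compact sets. We now examine it near $T$.

\smallskip\noindent{\it Particles.}
The first relation in \eqref{eq:linear} is linear, so $A$ satisfies it near an
edge. Hence $a_i^{-1}A$ is a pair of rotations commuting with $\rho_0(m)$, and it
depends only on $t$. It follows that
$$\dev_\rho=a_i\circ\dev_0\circ\psi,\qquad
  \psi(t,r,\varphi)=(t+\alpha(t),r,\varphi+\beta(t)),$$
with $\alpha,\beta$ smoothly small. The edge is still a particle of angle $\theta_e$.

\smallskip\noindent{\it Collisions.}
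The second relation is also linear, so $A^lx_p(\rho_0)=x_p(\rho)A^r$ near $p$. Hence
$$\dev_\rho=x_p(\rho)\exp(d_\rho),\qquad d_\rho=\operatorname{Ad}(A^r)\,d .$$
The map $d_\rho$ is homogeneous of degree $1$, and
$\langle d_\rho,d_\rho\rangle=\langle d,d\rangle$. On a sphere around $p$ it is
$C^1$-close to $d$, and near the singular rays it differs from $d$ by constant
isometries. By homogeneity it is a local diffeomorphism, so $p$ is again the vertex
of a cone, with the same rays. The annulus in its link is only slightly deformed,
so the mass is still positive.

Thus $\dev_\rho$ defines a metric $g_\rho$ on $W$ with the required singularities.
On a fundamental domain its differential tends to that of $\dev_0$ uniformly up
to $T$. In particular $\partial W$, the $S_k$ and the $S_v$ remain space-like.

\smallskip\noindent{\it Causality.}
These surfaces separate. To see that they remain Cauchy surfaces, we need only
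check that a causal curve of $g_\rho$ staying in $W$ has an endpoint.

Near each point of $W$ there is a Lipschitz function whose gradient is uniformly
time-like for $g_0$. This needs proof only at a collision $p$. There, on the rays
near the annulus, take the coordinate $t$ of $AdS_{\theta_p}$ with $t(p)=0$. Let
$\tau\geq0$ be the proper time from $p$. Replace $t$ by $\max(t,c\tau)$ in the future
of $p$ and by $\min(t,-c\tau)$ in its past. For a large constant $c$, this function
extends by $\pm c\tau$ to the remaining rays.

By uniformity, these functions increase at a definite rate along the causal curves
of $g_\rho$, parameterized by an auxiliary Riemannian arclength. Suppose that there
were such curves in $W$ without endpoint for $\rho$ arbitrarily close to $\rho_0$.
The Arzel\`a--Ascoli theorem would give one for $g_0$, which is impossible.

We now attach to $W$ the maximal collision-free past and future of its boundary.
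These are products, so we get $g_\rho\in\cM$. Letting $W$ grow as $\rho\to\rho_0$, we
obtain $g_\rho\to g_0$.

\smallskip\noindent{\it Slices.}
Define $f^\rho_l,f^\rho_r$ by \eqref{eq:gauge}. Then \eqref{eq:incidence} gives
$\dev_\rho f_r^\rho=f_l^\rho$. So the geodesic $\ell(f^\rho_l(x),f^\rho_r(x))$ passes
through $\dev_\rho(x)$, and its tangent defines a unit time-like field along $S_v^*$.
Near the particles $A$ is constant and nothing has changed. Elsewhere
$f_l^\rho,f_r^\rho$ are local diffeomorphisms by compactness. The field is therefore
transverse, and its metrics are continuous in $\rho$.
\end{proof}

\subsection{Filling a disk}

\begin{lemma}\label{lm:disk}
Let $\Delta$ be a closed disk, with a hyperbolic metric outside an interior point
$q$, whose holonomy fixes $o\in\HH^2$. Let $r$ be the distance from the developed
point to $o$. Suppose that $r\to0$ at $q$, and that along $\partial\Delta$ we have
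$r>0$ with $\nabla r$ pointing strictly outward. Then the radii through
$\partial\Delta$ sweep out $\Delta\setminus\{q\}$. So $\Delta$ is a star-shaped disk
about the apex of some $\HH^2_\theta$, determined by its germ along $\partial\Delta$.
\end{lemma}

\begin{proof}
The flow of $r\nabla r$ multiplies $r$ by $e^s$. Backward orbits from
$\partial\Delta$ therefore exist for all time. Since $r$ is bounded, the forward
orbit of any point with $r>0$ reaches $\partial\Delta$. So $\{r>0\}$ is
$\partial\Delta\times(-\infty,0]$, which has one end. A zero of $r$ other than $q$
would be isolated and would give a second end.
\end{proof}

\begin{cor}\label{cr:surface}
Let $\nu_i,\nu_i'$ be hyperbolic cone metrics on a closed marked surface, with
angles in $(0,2\pi)$, converging to such a metric $\nu$. Suppose that their
developing maps $f_i,f_i'$ converge to that of $\nu$ and have the same holonomy.
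Then, for large $i$, there is an isometry between them which is isotopic to the
identity, tends to the identity, and carries $f_i$ to $f'_i$.
\end{cor}

\begin{proof}
Outside small round disks of $\nu$ about the cone points, a branch of
$(f_i')^{-1}\circ f_i$ is an isometric embedding close to the inclusion. It extends
across the disks by Lemma \ref{lm:disk}. The extension is isotopic to the identity
by the Alexander trick.
\end{proof}

\subsection{Local uniqueness}

\begin{prop}\label{pr:unique}
There is an open neighborhood $\cN$ of $g_0$ in $\cM$ in which any two metrics with
conjugate holonomies are isotopic.
\end{prop}

\begin{proof}
By Lemma \ref{lm:centers}, two such metrics have developing maps close to $\dev_0$
with the same holonomy $\rho$. So it is enough to show that a metric $g'\in\cM$ with
such a developing map $\dev'$ is isotopic to $g_\rho$. We lift developing maps to
$\tilde G$.

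Around each collision $p$ take a small ball with boundary transverse to the rays.
Put $Q=\langle d,d\rangle$, and let $C_p$ be the part of the ball where
$Q\geq-\delta^2$. For $\delta$ small, $\partial C_p$ meets $T$ only in the two
space-like disks $Q=-\delta^2$. Between $S_0$ and $S_n$, let $N$ be the union of the
$C_p$ and of thin tubes $r\leq\epsilon$ around the rest of $T$, and let $K$ be the
closure of the complement of $N$. The functions $Q$ and $r$ are the same for $g_\rho$
as for $g_0$. We call {\it walls} the sides $r=\epsilon$ of the tubes.

Near the compact set $K\subset M^*$, a branch of $(\dev')^{-1}\circ\dev_\rho$ is an
isometric embedding close to the inclusion. After a small isotopy, which leaves
the $S_k$ space-like, we may assume that $\dev'=\dev_\rho$ near $K$. We extend the
identity of $K$ to an isometry from $g'$ to $g_\rho$, in three steps.

\smallskip\noindent{\it Step 1: lids.}
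A {\it lid} is a disk in $N$ which is space-like for $g'$, has one singular point,
and is bounded by a meridian of a wall. The components of $S_k\cap N$ are lids.

On a lid, compose $\dev'$ with the projection $\R\times\HH^2\to\HH^2$ associated to
the axis of the meridian. The result is a local diffeomorphism, since the fibers
are time-like, and Lemma \ref{lm:disk} applies to it. So $\dev'$ identifies a
neighborhood of the lid with a neighborhood of a space-like graph over the disk
$r\leq\epsilon$ in $AdS_{\theta_e}$. The height of this graph varies by $O(\epsilon)$,
so it lies in the corresponding tube of $g_\rho$. The identity thus extends
isometrically across the lid.

\smallskip\noindent{\it Step 2: collisions.}
Let $B$ be the component containing $p=p_k$ of the part of $N$ between $S_{k-1}$ and
$S_k$. Normalize so that $\dev_\rho(p)=1$. Then $\pi_1B^*=\Gamma_p$, and both
developing maps are equivariant for its action by conjugation. The closed set
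$$Z=\exp\{d~|~\langle d,d\rangle\geq-\delta^2\}\subset\tilde G$$
is invariant under conjugation. So are the function $Q$ and the radial field $\xi$
on $Z$, the image of the Euler field. They satisfy $\xi Q=2Q$.

Let $P$ be $\partial C_p$ minus the interiors of the tubes. It is a sphere with one
hole for each edge at $p$. By Step 1, $\dev'$ sends the rest of $\partial B$ outside
$Z$. Let $C'$ be the component of $B\cap(\dev')^{-1}(Z)$ containing $P$, and pull
back $Q$ and $\xi$ to it by $\dev'$. Then $C'$ is compact, its boundary consists of
$P$ and of the level $Q=-\delta^2$, and $\xi$ points strictly outward along this
boundary.

The field $\xi$ is tangent to $T$, because the particles in $B$ develop into axes
through $1$. If $p\in C'$, it develops to $1$, the only point of $Z$ fixed by
$\Gamma_p$. Near each of its zeros, $\xi$ is the radial field of that point, so all
zeros are sources.

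The backward orbit of a point of $P$ with $Q=0$ is a causal curve staying in $C'$.
It therefore converges to a zero $z$. Every orbit issuing from $z$ leaves $C'$. If
$Q\neq0$ on the orbit, this is because $|Q|$ grows exponentially. If $Q=0$, the orbit
is causal, and otherwise it would converge to a source. The exits are transverse,
so these orbits together with $z$ fill a compact open subset of $C'$, which is all of
$C'$. Hence $C'$ is a cone from $z$, and $\partial C'$ is a sphere with one singular
point for each edge at $z$.

The complement of $P$ in this sphere consists of one disk for each hole. Each disk
contains a singular point, since its boundary has non-trivial holonomy. There are
at least three holes, so $z=p$. The number of singular points is then the number of
holes, and each disk is a lid. By Step 1 it develops to a graph in the level
$Q=-\delta^2$, which must be the corresponding disk of $\partial C_p$. So the identity
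extends to a neighborhood of $\partial C'$. By the flow of $\xi$, it extends to an
isometry $C'\to C_p$.

\smallskip\noindent{\it Step 3: tubes.}
Each remaining piece of $N$ lies between two lids, inside a wall, and contains no
collision. A time-like flow of $g'$ tangent to the wall and to $T$ shows that the
piece is a product. Its holonomy is thus generated by the meridian, and the Killing
field $\partial_t$ is defined on it. This field is tangent to the wall and to $T$, and
its orbits run from the lower lid to the upper one. The same holds for $g_\rho$, so
the flow of $\partial_t$ extends the isometry over the piece. The extensions agree on
overlaps, as they all carry $\dev'$ to $\dev_\rho$.

\smallskip
We have mapped the region between $S_0$ and $S_n$ isometrically onto a region of
$g_\rho$ between two space-like Cauchy surfaces. By uniqueness of maximal
extensions, we obtain an isometry $\Phi:(M,g')\to(M,g_\rho)$ which is the identity on
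$K$.

After an isotopy along the $t$-lines, $\Phi$ preserves the lids $S_k\cap N$. These
lids, and the balls into which they divide $N$, are cones over their boundaries in
which $T$ is a subcone. The Alexander trick therefore isotopes $\Phi$ to the identity
between $S_0$ and $S_n$, preserving $T$. On the two product ends, we push the support
of $\Phi$ to infinity.
\end{proof}

\section{Surgeries and holonomy}\label{sc:surgeries}

Suppose that two cone metrics coincide, after isotopies, near a convex disk $D$.
Suppose also that a collar of $\partial D$ embeds around the apex of some
$\HH^2_\theta$, $\theta\in(0,2\pi)$. {\bf Collapsing} $D$ means replacing it, in both
metrics, by the disk that its boundary encloses in $\HH^2_\theta$.

\begin{defi}[{\cite[Definitions 5.7 and 5.16]{II}}]
A family $\mu\in\prod_v\mathcal T_v^2$ is in $\cD(X)$ if each edge $v\to w$ is a
{\bf double surgery}. This means that $\mu(v)$ and $\mu(w)$ can be collapsed along
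disks isotopic to $D_-$ and $D_+$, and that the collapsed left and right metrics are
related by isometries $\phi_l$ and $\phi_r$ which are in the class given by the
topological data and coincide near the collapsed point.
\end{defi}

As in the proof of \cite[Theorem 6.1]{II}, the last condition is meant on the
universal cover. The angle of the rotation $\phi_r^{-1}\phi_l$ at the collapsed point
is zero as a real number.

\begin{defi}
A family $\mu\in\prod_v\mathcal T_v^2$ is {\bf matched} if, for each edge $v\to w$, the
$L$-valued holonomies of $\mu(v)$ and $\mu(w)$ can be conjugated so that they agree on
$\pi_1F^*$, and so that the images of $\pi_1D_-^*$ and $\pi_1D_+^*$ have a common fixed
point in $G$. We call $\cA(X)$ the space of matched families.
\end{defi}

The families $\mu(\rho)$ are matched, since $\rho$ is admissible.

\begin{lemma}\label{lm:matched}
$\cD(X)\subset\cA(X)$.
\end{lemma}

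\begin{proof}
Choose developing maps of $\mu_l(v)$ and $\mu_r(v)$ which agree on the lift of $D_-$ at
the base point. They induce developing maps of the collapsed metrics, which agree on
the inserted disk. Transport these by the lifts of $\phi_l$ and $\phi_r$. The new maps
agree near the collapsed point, hence on the second inserted disk and its collar. So
the developing maps of $\mu_l(w)$ and $\mu_r(w)$ which they induce agree on $D_+$. The
resulting holonomies coincide on $\pi_1F^*$. They send $\pi_1D_\pm^*$ into the diagonal
of $L$, which fixes $1\in G$.
\end{proof}

\begin{prop}\label{pr:assemble}
Let $\bar\rho$ be admissible and close to $\rho_0$.
\begin{enumerate}
\item A representation conjugate to $\bar\rho$ on each $\pi_1S_k^*$ is conjugate to
$\bar\rho$.
\item If $\mu_i\in\cA(X)$ and $\mu_i\to\mu(\bar\rho)$, then for large $i$ there are
admissible representations $\rho_i\to\bar\rho$ whose restriction to each $\pi_1S_v^*$
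is the holonomy of $\mu_i(v)$.
\end{enumerate}
\end{prop}

\begin{proof}
By van Kampen's theorem, $\Gamma$ is the amalgam of the groups $\pi_1S_k^*$ along the
groups $\pi_1F_k^*$. In (1), the conjugating elements for $S_{k-1}$ and $S_k$ both
conjugate the restrictions to $\pi_1F_k^*$. They are equal by Lemma \ref{lm:centers}.

For (2), choose holonomies of $\mu_i$ on the $S_k$ which converge to the restrictions
of $\bar\rho$. Two consecutive ones are conjugate on $\pi_1F_k^*$. By Lemma
\ref{lm:centers} the conjugating element is unique and tends to $1$. Conjugating them
one after the other, we obtain $\rho_i\to\bar\rho$. By this uniqueness and the matching
condition, $\rho_i(\Gamma_{p_k})$ has a fixed point. Every edge of $T$ crosses some
$S_k$, so the meridians are rotations of the right angles. Thus $\rho_i$ is admissible.

It remains to treat the other vertices $v$ of $X$. Let $p_j$ be the first collision in
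the future of $S_v$ and $p_k$ the last one in its past, with $j=n+1$ or $k=0$ if there
is none. We argue by induction on $k-j$. If $k<j$, then $S_v$ is isotopic to $S_k$.

Otherwise $F=(S_v\vee F_j)\wedge F_k$ is a cut through $p_j$ and $p_k$ which separates
the other collisions as $S_v$ does. So $S_v$ is obtained from $F$ by inserting two
disjoint disks $D_j$ and $D_k$. The surfaces $S_v\vee S_j$ and $S_v\wedge S_{k-1}$, with
corners rounded, define the neighbors of $v$ across $p_j$ and $p_k$. Both have a
smaller value of $k-j$.

By induction and matching, the holonomy of $\mu_i(v)$ is conjugate to $\rho_i$ on
$S_v^*\setminus D_j$ and on $S_v^*\setminus D_k$. These two subsurfaces cover $S_v^*$,
and their intersection is a copy of $F^*$. The two conjugating elements are equal by
Lemma \ref{lm:centers}, which concludes the proof.
\end{proof}

\section{From the geometric data to the spacetime}\label{sc:final}

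For a spacetime near $M_0$, let $GD$ be the family of left and right metrics defined by
transverse fields on the $S_v$ close to those of $M_0$.

\begin{theorem}\label{tm:main}
There is a neighborhood $\cU$ of $M_0$ on which $GD$ is well defined and is a
homeomorphism onto an open subset of $\cA(X)$.
\end{theorem}

By Lemma \ref{lm:matched}, $\cD(X)$ is a subspace of $\cA(X)$. So $GD$ is injective, and
$GD(\cU')\cap\cD(X)$ is open in $\cD(X)$ for every open set $\cU'\subset\cU$. This gives
Theorem \ref{tm:intro}.

\begin{proof}
Let $R$ be a small open neighborhood of $\rho_0$ among admissible representations, with
$g_\rho\in\cN$ for $\rho\in R$. Put $\cU=\{[g_\rho]~|~\rho\in R\}$. By Proposition
\ref{pr:unique}, $\cU$ contains the class of every metric in $\cM$ close enough to $g_0$.

For $\rho,\rho'\in R$ we have
$$[g_\rho]=[g_{\rho'}]\iff\rho\text{ is conjugate to }\rho'\iff\mu(\rho)=\mu(\rho').$$
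The first equivalence is Proposition \ref{pr:unique}. In the second, the direct
implication follows from Lemma \ref{lm:centers} and Corollary \ref{cr:surface}, and the
converse from Proposition \ref{pr:assemble}(1). Corollary \ref{cr:surface} also shows
that all transverse fields close to those of $M_0$ give the same metrics. So
$GD[g_\rho]=\mu(\rho)$ is well defined and injective, with values in $\cA(X)$. It is
continuous because the holonomy and $\rho\mapsto\mu(\rho)$ are continuous.

To prove that it is open, let $\bar\rho\in R$ and let $\mu_i\to\mu(\bar\rho)$ in $\cA(X)$.
Proposition \ref{pr:assemble}(2) gives admissible representations $\rho_i\to\bar\rho$. The
families $\mu_i$ and $\mu(\rho_i)$ have the same limit and the same holonomies. By Lemma
\ref{lm:centers} and Corollary \ref{cr:surface}, $\mu_i=GD[g_{\rho_i}]$ for large $i$.

Now apply Proposition \ref{pr:exist} with $g_{\bar\rho}$ in place of $g_0$. It gives
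metrics with holonomy $\rho_i$ which converge to $g_{\bar\rho}$. They eventually lie in
$\cN$, so they are isotopic to the $g_{\rho_i}$. Hence $[g_{\rho_i}]\to[g_{\bar\rho}]$, and
$GD$ is open.
\end{proof}

We end with the statement announced in Section \ref{ssc:setting}(3). It is not used
above.

\begin{prop}
If $GD(M_0)\in\cD(X)$, then after shrinking $\cU$ we have $GD(\cU)\subset\cD(X)$.
\end{prop}

\begin{proof}
Fix an edge $v\to w$. Take the metrics, disks and developing maps of a double surgery for
$M_0$, normalized as in Lemma \ref{lm:matched}, so that $x_p(\rho_0)=1$. Enlarge $D_\pm$
slightly to make their boundaries smooth and strictly convex. Conjugate $\rho$ so that
$x_p(\rho)=1$ as well.

Apply the averaging of Proposition \ref{pr:exist} on $S_v$ and on $S_w$, taking
$a_i^l=a_i^r$ for the sets near $D_\pm$. The maps $A^lf_l$ and $A^rf_r$ define metrics which
coincide near $D_\pm$, and which represent $\mu(\rho)$ by Corollary \ref{cr:surface}. Strict
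convexity and the embedding of the collars persist, so the disks can still be collapsed.

By the same corollary, the collapsed metrics are related by isometries
$\phi_l^\rho,\phi_r^\rho$ which are close to $\phi_l,\phi_r$ and respect the developing maps.
At the collapsed point, $(\phi_r^\rho)^{-1}\phi_l^\rho$ is therefore a rotation whose angle
is small and lies in $2\pi\mathbb Z$. This angle is zero.
\end{proof}

\begin{thebibliography}{BBS14}

\bibitem[BBS11]{I} T.~Barbot, F.~Bonsante and J.-M.~Schlenker, \emph{Collisions of
particles in locally AdS spacetimes I. Local description and global examples}, Comm.
Math. Phys. 308 (2011); arXiv:1010.3602.

\bibitem[BBS14]{II} T.~Barbot, F.~Bonsante and J.-M.~Schlenker, \emph{Collisions of
particles in locally AdS spacetimes II. Moduli of globally hyperbolic spaces}, Comm.
Math. Phys. 327 (2014); arXiv:1202.5753.

\bibitem[BS09]{cone} F.~Bonsante and J.-M.~Schlenker, \emph{AdS manifolds with particles
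and earthquakes on singular surfaces}, Geom. Funct. Anal. 19 (2009).

\bibitem[BS20]{survey} F.~Bonsante and A.~Seppi, \emph{Anti-de Sitter geometry and
Teichm\"uller theory}, arXiv:2004.14414.

\bibitem[CEG87]{ceg} R.~Canary, D.~Epstein and P.~Green, \emph{Notes on notes of
Thurston}, London Math. Soc. Lecture Note Ser. 111 (1987).

\bibitem[Dan13]{danciger} J.~Danciger, \emph{A geometric transition from hyperbolic to
anti-de Sitter geometry}, Geom. Topol. 17 (2013); arXiv:1302.5687.

\bibitem[KS07]{ks} K.~Krasnov and J.-M.~Schlenker, \emph{Minimal surfaces and particles
in 3-manifolds}, Geom. Dedicata 126 (2007).

\bibitem[Luo93]{luo} F.~Luo, \emph{Monodromy groups of projective structures on punctured
surfaces}, Invent. Math. 111 (1993).

\bibitem[Mes07]{mess} G.~Mess, \emph{Lorentz spacetimes of constant curvature}, Geom.
Dedicata 126 (2007).

\bibitem[Mon08]{mondello} G.~Mondello, \emph{Poisson structures on the Teichm\"uller space
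of hyperbolic surfaces with conical points}, arXiv:0812.1602.

\bibitem[Mtc09]{montcouquiol} G.~Montcouquiol, \emph{Deformations of hyperbolic convex
polyhedra and 3-cone-manifolds}, arXiv:0903.4743.

\end{thebibliography}

\end{document}
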